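\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bs}{\backslash}
\newcommand{\av}[1]{\alpha_{#1}^\vee}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Dim}{Dim}

\begin{document}

\title[Uniqueness of next-to-minimal representations]
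{Uniqueness of the next-to-minimal automorphic representations of $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the split simply connected groups $E_7$ and $E_8$ over a number field each have exactly one next-to-minimal automorphic representation. More precisely, the smooth functions on $G(F)\bs G(\A)$ whose Fourier coefficients vanish beyond the orbit $2A_1$ form the direct sum of three irreducible square-integrable representations, each occurring once. No growth condition, central finiteness or unitarity is assumed. It follows that an irreducible space of automorphic forms on $E_8$ with a single local component of Gelfand--Kirillov dimension less than $57$ is one of these three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $G$ be the split simply connected group of type $E_n$, $n=6,7,8$, over a number field $F$ with adele ring $\A$. The size of an automorphic representation of $G(\A)$ is measured by the nilpotent orbits that carry its non-zero Fourier coefficients. The three smallest orbits have the Bala--Carter labels $0$, $A_1$ and $2A_1$. The corresponding representations are called trivial, minimal and next-to-minimal.

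The minimal case is well understood. Ginzburg, Rallis and Soudry \cite{GRS97} realized the minimal representation as a residue of an Eisenstein series, and rigidity and multiplicity theorems for it are found in \cite{GRS97,GS05,KS15}. For $E_7$ and $E_8$ over $\QQ$, Green, Miller and Vanhove \cite{GMV15} exhibited a square-integrable next-to-minimal representation. It belongs to a family of residual representations that exists over every number field \cite{Mi13,DHO,KO}.

These constructions do not tell us whether other next-to-minimal representations exist. On $\SL_n$ and on $E_6$ there are continuous families of them, and on $\SL_4$ some are built from cusp forms on $\GL_2$. The closest result for $E_7$ is due to Kobayashi and Savin \cite{KS15}, who proved multiplicity one for automorphic representations with certain prescribed small local components. Their method needs a parabolic subgroup with abelian unipotent radical, which $E_8$ does not have.

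A second line of work expresses small automorphic forms through their degenerate Whittaker coefficients. This was done by Miller and Sahi \cite{MS12} for minimal representations of $E_6$ and $E_7$, in \cite{GKP16,AGKLP18} for minimal and next-to-minimal representations of $\SL_n$, and by Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi \cite{GGKPS22a,GGKPS22b} for all simply-laced groups. The last authors deduced that next-to-minimal representations of $E_n$ are not cuspidal. In \cite{GGKPS21} they proved Euler factorizations of Fourier coefficients, in type $E$ for the known next-to-minimal Eisenstein series.

To our knowledge, the classification of next-to-minimal automorphic representations has remained open for both $E_7$ and $E_8$. We settle it here. The main point is that the few surviving Whittaker coefficients are tied to one another so strongly that they can be computed at almost all places before anything is known about the representation.

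\subsection{Summary of results}

Fix a Borel subgroup $B=TN$ and number the simple roots $\alpha_i$ as Bourbaki does. Thus the nodes $1,3,4,\dots,n$ form a chain and node $2$ is attached to node $4$. Let $\omega_i$ be the fundamental weights, $\rho$ their sum, and $x_i(r)$ the simple root subgroups in a Chevalley model of $G$. We write $[U]=U(F)\bs U(\A)$ and fix a non-trivial character $\psi$ of $F\bs\A$.

A function on $G(F)\bs G(\A)$ is \emph{smooth} if it is $C^\infty$ in the archimedean variables and right invariant under a compact open subgroup of the finite adelic points. No other condition is implied. A smooth function is \emph{small} if its Fourier coefficients vanish for all nilpotent orbits other than $0$, $A_1$ and $2A_1$. It is \emph{minimal} if they also vanish for $2A_1$. We denote the space of small functions by $\cS$.

For a set $J$ of nodes let $\psi_J$ be the character of $[N]$ with $\psi_J(x_i(r))=\psi(r)$ for $i\in J$ and $\psi_J(x_i(r))=1$ otherwise. Put
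\[
 W_J(\varphi;g)=\int_{[N]}\varphi(ug)\psi_J^{-1}(u)\,du,
 \qquad Z_J=\bigcap_{j\in J}\ker\alpha_j\subset T .
\]
A finite place $v$ is \emph{good} for $\varphi$ if $\psi_v$ has conductor $\mathcal O_v$ and $\varphi$ is right invariant under $K_v=G(\mathcal O_v)$. We write $\A^v$ for the adeles away from $v$, $q$ for the size of the residue field, and
\[
 \sigma_s(a)=\sum_{0\le l\le\val(a)}q^{ls}\qquad(a\in F_v^\times).
\]

\begin{mainthm}\label{thm:A}
Assume one of the following.
\begin{enumerate}
\item[(i)] $\varphi$ is minimal, $J=\{1\}$ and $\mu=3\omega_1$.
\item[(ii)] $n\in\{7,8\}$, $\varphi$ is small, $J=\{1,n\}$ and $\mu=3\omega_1+(n-5)\omega_n$.
\end{enumerate}
Then $W_J(\varphi;zg)=|z|^\mu W_J(\varphi;g)$ for $z\in Z_J(\A)$ and $g\in G(\A)$. If $v$ is good for $\varphi$, $t\in T(F_v)$ and $g\in G(\A^v)$, then
\[
 W_J(\varphi;tg)=W_J(\varphi;g)\,|t|^{\mu}\cdot
 \begin{cases}
 \sigma_2(\alpha_1(t))&\text{in case \textup{(i)}},\\
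 \sigma_2(\alpha_1(t))\,\sigma_{n-6}(\alpha_n(t))&\text{in case \textup{(ii)}}.
 \end{cases}
\]
\end{mainthm}

Define the weights
\[
 \nu_0=\rho,\qquad \nu_1=\rho-\omega_4,\qquad \nu_2=\rho-\omega_4-\omega_6,
\]
the last one only for $n=7,8$. The $2\nu_k$ are the weighted Dynkin diagrams of the distinguished orbits $E_n$, $E_n(a_1)$ and $E_n(a_2)$ of the dual group. Let $\theta_{k,v}$ be the irreducible spherical representation of $G(F_v)$ with parameter $\nu_k$. The product $\bigotimes_v\theta_{k,v}$ is known to occur in $L^2(G(F)\bs G(\A))$; see theorem~\ref{thm:residual}. We fix one realization and call its space of smooth vectors $\Theta_k$. In particular $\Theta_0=\CC$. Our main result is the following.

\begin{mainthm}\label{thm:B}
Let $n\in\{7,8\}$. Then
\[
 \cS=\Theta_0\oplus\Theta_1\oplus\Theta_2 .
\]
In particular, $\Theta_2$ is the only next-to-minimal automorphic representation of $G(\A)$, and it embeds in the space of all automorphic forms in only one way, up to scalars.
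\end{mainthm}

The hypothesis can be tested at one place. For an irreducible admissible representation $\pi_v$ of $G(F_v)$ let $\Dim\pi_v$ be its Gelfand--Kirillov dimension, divided by two if $v$ is complex.

\begin{mainthm}\label{thm:C}
Let $n\in\{7,8\}$ and let $\Pi$ be an irreducible subrepresentation of the space of automorphic forms on $G(\A)$. Suppose that at one place $v$, finite or infinite,
\[
 \Dim\Pi_v<27\quad(n=7),\qquad\qquad \Dim\Pi_v<57\quad(n=8).
\]
Then $\Pi$ is the space of automorphic forms in $\Theta_0$, $\Theta_1$ or $\Theta_2$.
\end{mainthm}

Both bounds are sharp: the degenerate Eisenstein series attached to node $n$ give continuous families of dimension $27$ and $57$. For $E_6$ such a family is already next-to-minimal. There we obtain a weaker statement, which determines the local components at almost all places.

\begin{mainthm}\label{thm:D}
Let $n=6$.
\begin{enumerate}
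\item[(i)] The space of minimal functions is $\Theta_0\oplus\Theta_1$.
\item[(ii)] Let $\Pi$ be an irreducible subquotient of the space of small automorphic forms. There is an idele class character $\chi$ such that, for almost all $v$, $\Pi_v$ is the spherical constituent of the representation induced from the character $\chi_v\circ\omega_6$ of the maximal parabolic subgroup attached to node $6$.
\end{enumerate}
\end{mainthm}

To prove theorem~\ref{thm:A} we slide the support $J$ of the character along the Dynkin diagram. Each step is a one-variable Fourier transform. It carries the torus invariances of one coefficient over to the next, and it also yields a recursion at each good place. Theorem~\ref{thm:A} then identifies the representation that $\varphi$ generates at a good place. This local information alone forces $\varphi$ to be square-integrable, after which spectral theory finishes the proof of theorem~\ref{thm:B}.

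\subsection{Applications in string theory}

The groups $E_7(\ZZ)$ and $E_8(\ZZ)$ are the duality groups of maximally supersymmetric string theory in four and three dimensions. The coefficients of the $R^4$ and $\partial^4R^4$ interactions are functions on $G(\ZZ)\bs G(\RR)/K_\infty$, where $K_\infty$ is a maximal compact subgroup. Supersymmetry imposes differential equations that attach them to the orbits $A_1$ and $2A_1$; see \cite{Pi10,GMV15}. They have been identified with particular Eisenstein series by using their behaviour at the cusp. In section~\ref{sec:app} we show that the differential equations and duality invariance alone leave only a three-dimensional space of solutions.

\section{Fourier coefficients and residual representations}

This section collects the definitions and the known results that we use.

A \emph{Whittaker pair} consists of a semisimple $s\in\lie g(F)$ with rational eigenvalues and an element $u\in\lie g(F)$ with $[s,u]=-2u$ \cite{GGS17}. Let $\lie g_r$ be the eigenspaces of $s$ and $\lie g^u$ the centralizer of $u$. Let $N_s$ be the unipotent group with Lie algebra $\lie g_{>1}\oplus(\lie g_1\cap\lie g^u)$. Using the Killing form, set
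\[
 \cF_{s,u}(\varphi;g)=\int_{[N_s]}\varphi(xg)\,\psi^{-1}(\langle u,\log x\rangle)\,dx .
\]
If $s$ and $u$ are part of an $\lie{sl}_2$-triple, this is a Fourier coefficient \emph{for the orbit} of $u$. We label orbits by their type over $\overline F$. These are the coefficients meant in the definition of small and minimal functions.

\begin{thm}[\cite{GGS17,GGKPS22a,GGKPS22b}]\label{thm:GG}
Let $\varphi$ be small.
\begin{enumerate}
\item[(i)] $\cF_{s,u}(\varphi)=0$ for every Whittaker pair with $u$ outside the orbits $0$, $A_1$ and $2A_1$. If $\varphi$ is minimal, this also holds for $u$ in $2A_1$.
\item[(ii)] If the Fourier coefficients of $\varphi$ with respect to all characters of $[N]$, including the trivial one, vanish identically, then $\varphi=0$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem C]{GGS17}, and part (ii) follows from the Whittaker expansions in \cite{GGKPS22b}. The papers \cite{GGKPS22a,GGKPS22b} work with smooth functions in our sense, without growth or central finiteness.

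The \emph{support} of a character of $[N]$ is the set of nodes $i$ such that it is non-trivial on $x_i(\A)$. A set of nodes is \emph{independent} if no two of them are adjacent. By (i), a small function has non-zero coefficients on $[N]$ only for characters whose support is independent and has at most two elements.

\begin{thm}\label{thm:local}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{\cite{Ma87}} Let $I$ be a two-sided ideal in the enveloping algebra at a real place. If $I\varphi=0$ and $\varphi$ has a non-zero coefficient for an orbit $\mathcal O$, then $\mathcal O$ lies in the associated variety of $I$.
\item[(ii)] \textup{\cite{Ma87,MW87,Va14}} If an irreducible space $\Pi$ of automorphic forms has a non-zero coefficient for $\mathcal O$, then $\dim\mathcal O\le2\Dim\Pi_v$ for every $v$.
\item[(iii)] \textup{\cite{JLS16}} If $n=8$ and such a $\Pi$ has a non-zero coefficient for $3A_1$, then it has one for a strictly larger orbit.
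\end{enumerate}
\end{thm}

For a weight $\lambda$ write $\lambda_i=\langle\lambda,\av i\rangle$. Let $I_v(\lambda)$ be the space of functions on $G(F_v)$ that transform on the left under $B(F_v)$ by $|t|^{\rho-\lambda}$. At a finite place we say that the spherical Hecke algebra $\cH_v$ acts on a vector \emph{with parameter $\lambda$} if it acts as it does on the spherical vector of $I_v(\lambda)$. This depends only on the Weyl orbit of $\lambda$.

\begin{thm}\label{thm:residual}
Let $k\in\{0,1,2\}$, with $k\le1$ if $n=6$.
\begin{enumerate}
\item[(i)] For every $v$, the representation $I_v(\nu_k)$ has a unique irreducible subrepresentation, namely $\theta_{k,v}$.
\item[(ii)] For finite $v$, each character of $T(F_v)$ in the unnormalized Jacquet module of $\theta_{k,v}$ has the form $|t|^{\rho-\lambda}$, where $\lambda$ is a combination of the simple roots with strictly positive coefficients.
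\item[(iii)] $\bigotimes_v\theta_{k,v}$ occurs discretely in $L^2(G(F)\bs G(\A))$.
\item[(iv)] The functions in $\Theta_2$ are small and those in $\Theta_1$ are minimal.
\end{enumerate}
\end{thm}

Part (i) is the Langlands classification, since $\nu_k$ is real and dominant. For (ii), the generic constituent of $I_v(\nu_k)$ is square-integrable because the orbit attached to $\nu_k$ is distinguished \cite{KL87,Re02}. The representation $\theta_{k,v}$ is its Aubert dual \cite{Au95}, and Casselman's criterion gives the assertion. Part (iii) is proved in \cite{Mi13} over $\QQ$ and in \cite{DHO,KO} over any number field. For (iv), the annihilator of $\theta_{k,v}$ at an archimedean place is attached to the dual orbit $kA_1$, by \cite{BV85} at a complex place and by the appendix of Ciubotaru and Trapa to \cite{GMV15} at a real place. Theorem~\ref{thm:local} then applies.

Lastly we need the simplest case of the exchange of roots \cite[Lemma 7.1]{GRS11}. We include the proof to make clear that growth plays no role.

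\begin{lem}\label{lem:exchange}
Let $H=XYZ$ be the three-dimensional Heisenberg group, with centre $Z$ and $X=\{x(r)\}$. For a smooth function $f$ on $[H]$ let $f_X$ and $f_Y$ be its Fourier coefficients on $[XZ]$ and $[YZ]$, for the characters that equal $\psi$ on $Z$ and are trivial on $X$ and $Y$ respectively. Then $r\mapsto f_Y(x(r)h)$ is a Schwartz--Bruhat function on $\A$, and
\[
 f_X(h)=\int_\A f_Y(x(r)h)\,dr .
\]
The same holds with $X$ and $Y$ interchanged.
\end{lem}

\begin{proof}
Let $f_Z$ be the $\psi$-coefficient of $f$ on $[Z]$. Its Fourier series along $[Y]$ reads $f_Z(h)=\sum_{\xi\in F}f_Y(x(\xi)h)$. The terms are Fourier coefficients of a smooth function on a compact group. They are therefore supported on a fractional ideal and decay rapidly in $\xi$, locally uniformly in $h$, and so do their derivatives. This gives the first assertion. Integrating the series over $[X]$ gives the formula.
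\end{proof}

\section{Proof of theorem \ref{thm:A}}

Let $\cS_k\subset\cS$ consist of the functions whose coefficients on $[N]$ vanish for all characters supported on more than $k$ nodes. Then $\cS_0\subset\cS_1\subset\cS_2=\cS$, and minimal functions lie in $\cS_1$. We will prove case (i) of the theorem for all $\varphi\in\cS_1$. Throughout this section $\varphi$ is small and $W_J(g)=W_J(\varphi;g)$.

For a set $I$ of nodes let $P_I=L_IU_I$ be the standard parabolic subgroup whose Levi factor has simple roots $I$, and let $G_I$ be the derived group of $L_I$. Suppose that no node of $J_0$ lies in $I$ or is adjacent to $I$. Then $G_I$ fixes the restriction of $\psi_{J_0}$ to $U_I$. Hence
\begin{equation}\label{eq:partial}
 f(g)=\int_{[U_I]}\varphi(ug)\psi_{J_0}^{-1}(u)\,du
\end{equation}
is left invariant under $G_I(F)$, and its Whittaker coefficients along $G_I$ are Whittaker coefficients of $\varphi$.

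We apply this with $G_I=\SL_2$, $\SL_3$ and $\SL_4$. The extra invariance found in lemmas~\ref{lem:SL2} and~\ref{lem:SL4} is of the kind observed in \cite{GRS97} and studied in \cite{GGKPS21}. The exchanges of roots are low-rank versions of those in \cite[Theorem B]{AGKLP18}.

\begin{lem}\label{lem:SL2}
Let $J\cup\{i\}$ be independent, $i\notin J$, and $\varphi\in\cS_{|J|}$. Then $W_J$ is left invariant under $G_{\{i\}}(\A)$, and in particular under $\av i(\A^\times)$.
\end{lem}

\begin{proof}
Take $I=\{i\}$ and $J_0=J$ in \eqref{eq:partial}. All non-constant Fourier coefficients of $f$ along $x_i$ vanish, so $f=W_J$. This function is invariant under $x_i(\A)$ and $\SL_2(F)$, which generate $\SL_2(\A)$.
\end{proof}

Let $i$ and $j$ be adjacent nodes. Let $J_0$ be empty, or a single node that is neither in $\{i,j\}$ nor adjacent to it. We say that
\[
 J=J_0\cup\{i\}\qquad\text{and}\qquad J'=J_0\cup\{j\}
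\]
differ by a \emph{slide}.

\begin{lem}\label{lem:slide}
For suitable representatives $\dot s_i,\dot s_j\in G(\ZZ)$ of the simple reflections,
\begin{equation}\label{eq:slide}
 W_J(\dot s_jg)=\int_\A W_{J'}(\dot s_ix_i(r)g)\,dr ,
\end{equation}
and the integrand is a Schwartz--Bruhat function of $r$. In particular $W_J=0$ if and only if $W_{J'}=0$.
\end{lem}

\begin{proof}
Take $I=\{i,j\}$ in \eqref{eq:partial}. Identify $G_I$ with $\SL_3$ so that $x_i=x_{12}$ and $x_j=x_{23}$, and write $X_{ab}=\{x_{ab}(r)\}$. The generic Whittaker coefficients of $f$ vanish. Fourier expansion along $X_{23}$, respectively $X_{12}$, therefore shows that
\[
 W_J(g)=\int_{[X_{12}X_{13}]}f(ug)\psi^{-1}(u_{12})\,du,\qquad
 W_{J'}(g)=\int_{[X_{23}X_{13}]}f(ug)\psi^{-1}(u_{23})\,du .
\]
Choose $\dot s_j$ and $\dot s_i$ so that they conjugate $x_{13}(r)$ to $x_{12}(r)$ and to $x_{23}(r)$. Then $W_J(\dot s_jg)$ and $W_{J'}(\dot s_ig)$ are the integrals of $f$ over the same two groups against $\psi^{-1}(u_{13})$. Lemma~\ref{lem:exchange} gives \eqref{eq:slide}. The last assertion follows by symmetry in $i$ and $j$.
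\end{proof}

Let $y$ be a cocharacter of $Z_J$. We say that $W_J$ has \emph{degree $c$ along $y$} if $W_J(y(a)g)=|a|^cW_J(g)$ for all $a\in\A^\times$ and all $g$. We say that $W_J$ has \emph{weight $\lambda$} if it has degree $\langle\rho-\lambda,y\rangle$ along every such $y$. This depends only on $\lambda$ modulo the roots in $J$.

\begin{cor}\label{cor:transport}
Suppose that $W_{J'}$ has degree $c$ along $y'$, and put $m=\langle\alpha_i,y'\rangle$. Then $W_J$ has degree $c-m$ along
\[
 y=s_js_iy'=y'-m(\av i+\av j).
\]
If $W_{J'}$ has weight $\lambda$ and $\lambda_i+\lambda_j=1$, then $W_J$ has weight $\lambda$.
\end{cor}

\begin{proof}
Replace $g$ in \eqref{eq:slide} by $tg$ with $t=(s_iy')(a)$. Moving $t$ to the left produces $y(a)$ on the left-hand side and $y'(a)$ on the right-hand side. The change of the variable $r$ contributes $|\alpha_i(t)|=|a|^{-m}$. For the second assertion, $s_js_i$ maps $Z_{J'}$ onto $Z_J$, and $\langle\rho-\lambda,\av i+\av j\rangle=1$.
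\end{proof}

\begin{cor}\label{cor:injective}
Put $J_1=\{1\}$ and $J_2=\{1,n\}$. For $k=1,2$, every independent set $J$ with $k$ nodes is connected to $J_k$ by slides, and the kernel of $\varphi\mapsto W_J(\varphi)$ on $\cS_k$ is $\cS_{k-1}$. Moreover $\cS_0=\CC$.
\end{cor}

\begin{proof}
Connectedness is clear for $k=1$. Two nodes of the chain can be slid apart to its two ends. If $2\in J$, first slide the other node to the end of its arm and then slide $2$ to $4$.

The map $(\alpha_j)_{j\in J}\colon T\to\mathbb G_m^J$ has a section. For $J_k$ one is given by $-\av3$ and $-\av{n-1}$, and $J$ is Weyl conjugate to $J_k$. Thus $Z_J$ is a torus and $T(F)$ acts transitively on the characters with support $J$. Together with lemma~\ref{lem:slide} this identifies the kernel.

If $\varphi\in\cS_0$, then $W_\emptyset$ is invariant under all the $G_{\{i\}}(\A)$ by lemma~\ref{lem:SL2}, so it is a constant $c$. Theorem~\ref{thm:GG}(ii) gives $\varphi-c=0$.
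\end{proof}

\begin{lem}\label{lem:SL4}
The coefficient $W_{\{1,4\}}$ has degree $2$ along $\av1+2\av3+\av4$.
\end{lem}

\begin{proof}
Take $I=\{1,3,4\}$ and $J_0=\emptyset$, so that $G_I=\SL_4$. The cocharacter in question is $y(a)=\operatorname{diag}(a,a,a^{-1},a^{-1})$. Let $U'$ be the abelian group $X_{12}X_{14}X_{32}X_{34}$ and put
\[
 S(g)=\int_{[U']}f(ug)\psi^{-1}(u_{12}+u_{34})\,du .
\]
Let $H\cong\SL_2$ act by the same matrix on the basis vectors $(e_1,e_3)$ and on $(e_2,e_4)$. It normalizes $U'$ and fixes the character, so $S$ is left $H(F)$-invariant. The diagonal torus of $H$ is $y$, and its upper unipotent subgroup consists of the elements $\delta(s)=x_{13}(s)x_{24}(s)$. For $c\in F$ define
\begin{align*}
 S_c(g)&=\int_{F\bs\A}S(\delta(s)g)\psi^{-1}(cs)\,ds,\\
 R_c(g)&=\int_{[V]}f(ug)\psi^{-1}(u_{12}+u_{34}+cu_{24})\,du,
\end{align*}
where $V$ is the unipotent radical of the parabolic subgroup of type $(1,2,1)$.

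Both integrals contain the integration over $C=X_{12}X_{34}X_{14}\delta$ against the character given by the linear form $u_{12}+u_{34}+cu_{24}$. In addition, $S_c$ is integrated over $X_{32}$ and $R_c$ over $X_{13}$. These two groups normalize $C$ and fix the linear form, and their commutator is $X_{12}$. Dividing $CX_{13}X_{32}$ by the kernel of the form on $C$ gives a Heisenberg group. By lemma~\ref{lem:exchange},
\begin{equation}\label{eq:RS}
 S_c(g)=\int_\A R_c(x_{32}(r)g)\,dr,\qquad R_c(g)=\int_\A S_c(x_{13}(r)g)\,dr .
\end{equation}

The function $R_c$ is the coefficient of $\varphi$ for a Whittaker pair with $N_s=U_{\{3\}}$. For $c\ne0$ its nilpotent element has Jordan type $(3,1)$ in $\lie{sl}_4$, hence type $A_2$ in $\lie g$. By theorem~\ref{thm:GG}(i) we get $R_c=0$, and so $S_c=0$. Therefore $S=S_0$ is invariant under $\delta(\A)$ and $H(F)$, hence under $H(\A)$.

The second formula in \eqref{eq:RS} now gives $R_0(y(a)g)=|a|^2R_0(g)$. Finally, the non-constant Fourier coefficients of $R_0$ along $X_{23}$ have support $\{1,3,4\}$ and vanish. Thus $R_0=W_{\{1,4\}}$.
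\end{proof}

We turn to a good place $v$, with uniformizer $\varpi$. The next lemma is a relation of Maass type. Invariance under a Fourier transform was used in a related way to compute spherical vectors of minimal representations in \cite{KP04}.

\begin{lem}\label{lem:recursion}
Let $J\ni i$ and $J'\ni j$ differ by a slide. For $t\in T(F_v)$ and $g\in G(\A^v)$ put
\[
 D(t,g)=W_{J'}(tg)-W_{J'}(t\av i(\varpi)g).
\]
If $\val\alpha_j(t)\ge1$, then
\begin{equation}\label{eq:recursion}
 D(t,g)=q^{-1}D\bigl(t\,\av i(\varpi)^{-1}\av j(\varpi)^{-1},g\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\tau\in T(F_v)$, $a=\val\alpha_i(\tau)$ and $m=\val(\alpha_i+\alpha_j)(\tau)$, and assume $m\ge0$. Replace $g$ by $x_j(r')\tau g$ in \eqref{eq:slide} and commute $x_j(r')$ to the left. With a fixed sign, we obtain
\begin{equation}\label{eq:FT}
 W_J(\dot s_jx_j(r')\tau g)=\int_\A W_{J'}(\dot s_ix_i(r)\tau g)\,\psi(\pm rr')\,dr .
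\end{equation}
If $\val(b)=-l\le0$, the Iwasawa decomposition in $\SL_2$ gives
\begin{equation}\label{eq:Iwasawa}
 \dot s_ix_i(b)\in x_i(F_v)\,\av i(\varpi^l)\,K_v ,
\end{equation}
and likewise for $j$. The character $\psi_{J'}$ is trivial on $x_i$. Hence the factor $W_{J'}(\dot s_ix_i(r)\tau g)$ in \eqref{eq:FT} equals
\[
 W_{J'}\bigl(s_i(\tau)\av i(\varpi^l)g_{r^v}\bigr),\qquad l=\max(0,a-\val r_v),
\]
where $g_{r^v}$ is the component of $\dot s_ix_i(r)g$ away from $v$.

Take $r'_v=\varpi^{-a}$. The integral of $\psi_v(\pm r_v\varpi^{-a})$ is $q^{-a}$ over $\varpi^a\mathcal O_v$. It is $-q^{-a}$ over the shell $\val r_v=a-1$, and zero over all larger shells. So the right-hand side of \eqref{eq:FT} is the Fourier transform on $\A^v$ of
\begin{equation}\label{eq:away}
 r^v\longmapsto q^{-a}D(s_i(\tau),g_{r^v}).
\end{equation}

By \eqref{eq:Iwasawa} for $j$, the left-hand side of \eqref{eq:FT} depends on $\tau$ only through $s_j(\tau)\av j(\varpi^m)$. Now suppose $m\ge1$ and replace $\tau$ by $\tau\av j(\varpi)^{-1}$. This changes $(a,m)$ to $(a+1,m-1)$ and leaves $s_j(\tau)\av j(\varpi^m)$ unchanged. The Fourier transform is injective, so \eqref{eq:away} is unchanged as well. With $t=s_i(\tau)$ we have $m=\val\alpha_j(t)$, and we arrive at \eqref{eq:recursion}.
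\end{proof}

Let $J=J_1$ or $J_2$, and let $\lambda$ be a complex weight with $\lambda_i=1$ for all $i\notin J$. Define a function on $G(F_v)=N(F_v)T(F_v)K_v$ by
\begin{equation}\label{eq:wlambda}
 w_\lambda(ut\kappa)=\psi_J(u)\,|t|^{\rho-\lambda}\prod_{j\in J}\sigma_{-\lambda_j}(\alpha_j(t)).
\end{equation}
For generic $\lambda$, the rank one case of \cite{CS80} shows that $w_\lambda$ is a non-zero multiple of the Jacquet integral along $L_J$ of the spherical vector of $I_v(\lambda)$. Since $w_\lambda$ is entire in $\lambda$, the algebra $\cH_v$ acts on it with parameter $\lambda$ for all $\lambda$.

\begin{lem}\label{lem:unique}
Let $w$ be a right $K_v$-invariant function on $G(F_v)$ that transforms on the left by $\psi_J$ under $N(F_v)$ and by $|z|^{\rho-\lambda}$ under $Z_J(F_v)$. Suppose that $w$ satisfies \eqref{eq:recursion} for each $j\in J$, with $i$ the unique neighbour of $j$. Then $w=w(1)w_\lambda$.
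\end{lem}

\begin{proof}
Put $m_j=\val\alpha_j(t)$. We first check that $w_\lambda$ satisfies the recursion. Since $\lambda_i=1$, for $m_j\ge0$ the difference $D(t)$ formed from $w_\lambda$ is $|t|^{\rho-\lambda}q^{-m_j\lambda_j}$ times the factor of \eqref{eq:wlambda} belonging to the other node of $J$, if there is one. The substitution in \eqref{eq:recursion} multiplies this by $q^{1-\lambda_j}q^{\lambda_j}=q$, as required.

The function $w-w(1)w_\lambda$ vanishes at $t$ if some $m_j<0$, by right invariance under $x_j(\mathcal O_v)$. It vanishes if all $m_j=0$, because then $t\in Z_J(F_v)T(\mathcal O_v)$. If $m_j\ge1$, the recursion expresses its value at $t$ through values with smaller $m_j$ and the same valuation at the other node. The lemma follows by induction.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{thm:A}]
We begin with case (ii). Put $y_1=\av1+2\av3$ and $y_n=\av n+2\av{n-1}$. The cocharacter lattice of $Z_J$ has a basis consisting of $y_1$, $y_n$ and the $\av i$ with $i\notin\{1,3,n-1,n\}$. By lemma~\ref{lem:SL2}, $W_J$ has degree $0$ along these $\av i$.

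Since $n\ge7$, the set $\{2,5,n\}$ is independent. So $W_{\{2,n\}}$ has degree $0$ along $\av5$. Three applications of corollary~\ref{cor:transport}, each with $m=-1$, give the following rows in turn.
\[
\begin{array}{c|l|c}
\text{support}&\text{cocharacter}&\text{degree}\\ \hline
\{2,n\}&\av5&0\\
\{4,n\}&\av2+\av4+\av5&1\\
\{3,n\}&\av2+\av3+2\av4+\av5&2\\
\{1,n\}&\av1+\av2+2\av3+2\av4+\av5&3
\end{array}
\]
Hence $W_J$ has degree $3$ along $y_1$.

Next start from lemma~\ref{lem:SL4} and slide the node $4$ to $n$. There are $n-4$ slides, again with $m=-1$ each time. They show that $W_J$ has degree $n-2$ along $\av1+2\av3+\dots+2\av{n-1}+\av n$. Therefore
\begin{equation}\label{eq:sum}
 W_{\{1,n\}}\text{ has degree }n-2\text{ along }y_1+y_n .
\end{equation}
This step is also valid for $n=6$. For $n\ge7$ it follows that the degree along $y_n$ is $n-5$. Thus $W_J$ has weight $\lambda=\rho-\mu$, which is the first assertion.

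By lemma~\ref{lem:recursion}, the function $g_v\mapsto W_J(g_vg)$ satisfies the hypotheses of lemma~\ref{lem:unique}. Hence
\begin{equation}\label{eq:factor}
 W_J(\varphi;g_vg)=w_\lambda(g_v)\,W_J(\varphi;g)\qquad(g_v\in G(F_v),\ g\in G(\A^v)).
\end{equation}
Since $\lambda_1=-2$ and $\lambda_n=6-n$, this is the stated formula.

For $\varphi\in\cS_1$ and $J=\{1\}$, lemma~\ref{lem:SL2} gives degree $0$ along $\av i$ for $i\ne1,3$. The table, with $n$ removed from the supports, gives degree $3$ along $y_1$. We obtain \eqref{eq:factor} in the same way, with $\lambda=\rho-3\omega_1$.
\end{proof}

\section{Proof of theorem \ref{thm:B}}\label{sec:B}

In this section $n\in\{7,8\}$. All statements also hold for $n=6$ if $\cS$ is replaced by $\cS_1$ and $k\le1$. We first move to the supports
\[
 I_1=\{4\},\qquad I_2=\{4,6\},
\]
which are the sets of nodes where $\nu_1$ and $\nu_2$ vanish.

\begin{lem}\label{lem:dominant}
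Let $k\in\{1,2\}$ and $\varphi\in\cS_k$. Then $W_{I_k}(\varphi)$ has weight $\nu_k$. The weight $\rho-\mu$ of $W_{J_k}(\varphi)$ is Weyl conjugate to $\nu_k$.
\end{lem}

\begin{proof}
Suppose that $W_{J'}$ has weight $\lambda$ and that we slide $j\in J'$ to a node $i$ with $\lambda_i=1$. Then $W_{J'}$ also has weight $s_j\lambda$, whose coordinates at $i$ and $j$ add up to $1$. By corollary~\ref{cor:transport}, the new coefficient has weight $s_j\lambda$.

Sliding $1$ to $3$ and then to $4$ changes $(\lambda_1,\lambda_3,\lambda_4)$ as follows:
\[
 (-2,1,1)\longmapsto(2,-1,1)\longmapsto(1,1,0).
\]
This settles $k=1$. For $k=2$ and $n=8$, sliding $8$ to $6$ has the same effect on $(\lambda_8,\lambda_7,\lambda_6)$. For $n=7$, sliding $7$ to $6$ takes $(\lambda_7,\lambda_6)$ from $(-1,1)$ to $(1,0)$.
\end{proof}

Let $\cE_k$ be the set of $\varphi\in\cS$ on which $\cH_v$ acts with parameter $\nu_k$ at every place $v$ that is good for $\varphi$.

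\begin{lem}\label{lem:split}
The $\cE_k$ are $G(\A)$-stable subspaces, and $\cS_k=\cE_0\oplus\dots\oplus\cE_k$. For $k=1,2$, the maps $W_{J_k}$ and $W_{I_k}$ are injective on $\cE_k$.
\end{lem}

\begin{proof}
Fix a finite place $v$ at which $\psi_v$ has conductor $\mathcal O_v$. By corollary~\ref{cor:injective}, formula \eqref{eq:factor} and lemma~\ref{lem:dominant}, the algebra $\cH_v$ acts on $\cS_k^{K_v}/\cS_{k-1}^{K_v}$ with parameter $\nu_k$. On $\cS_0=\CC$ it acts with parameter $\nu_0$. The $\nu_k$ are distinct real dominant weights, so these characters of $\cH_v$ are distinct. By the Chinese remainder theorem, $\cS^{K_v}$ is the direct sum of the corresponding eigenspaces. The $k$-th eigenspace is a complement to $\cS_{k-1}^{K_v}$ in $\cS_k^{K_v}$.

If $v'$ is a second such place, the two decompositions of $\cS^{K_vK_{v'}}$ commute. For a non-zero joint eigenfunction, both indices equal the least $k$ such that the function lies in $\cS_k$. So the decompositions agree, and membership in $\cE_k$ can be tested at any one good place. Since almost all places are good, $\cE_k$ is a $G(\A)$-stable subspace. Injectivity follows from corollary~\ref{cor:injective}.
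\end{proof}

\begin{lem}\label{lem:generate}
Let $0\ne\varphi\in\cE_k$ and let $v$ be good for $\varphi$. Then the right translates of $\varphi$ under $G(F_v)$ span a representation isomorphic to $\theta_{k,v}$.
\end{lem}

\begin{proof}
We may assume $k\ge1$. By \eqref{eq:factor} and the injectivity of $W_{J_k}$, a linear combination of translates of $\varphi$ vanishes if and only if the same combination of translates of $w_\lambda$ does. So the isomorphism class of the representation does not depend on $\varphi$. By theorem~\ref{thm:residual}, the spherical vector of $\Theta_k$ lies in $\cE_k$, and it generates $\theta_{k,v}$.
\end{proof}

The next lemma replaces the growth condition.

\begin{lem}\label{lem:L2}
Every $\varphi\in\cE_k$ is square-integrable on $G(F)\bs G(\A)$.
\end{lem}

\begin{proof}
Let $\varphi\ne0$, let $v$ be good, and let $V\cong\theta_{k,v}$ be the representation of lemma~\ref{lem:generate}. Let $\mathcal I\subset K_v$ be the Iwahori subgroup defined by $B$. Let $T^+$ be the set of elements $y(\varpi)^{-1}$ with $y$ a dominant cocharacter, so that $|\alpha_i(t)|\ge1$ for $t\in T^+$.

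By \cite[\S2]{Ca80}, the finite-dimensional space $V^{\mathcal I}$ maps isomorphically onto the Jacquet module of $V$. For $t\in T^+$, the action of $t^{-1}$ on the Jacquet module corresponds to the operator
\[
 (A_t\phi)(g)=\int_{N(\mathcal O_v)}\phi(gut^{-1})\,du
\]
on $V^{\mathcal I}$. Hence $A_t$ is invertible. Put $\varphi_t=A_t^{-1}\varphi$ and fix a norm on $V^{\mathcal I}$. By theorem~\ref{thm:residual}(ii) there is an $\varepsilon>0$ such that
\[
 \|\varphi_t\|\ll|t|^{(1-\varepsilon)\rho}\qquad(t\in T^+).
\]

Let $K=K_vK^v$ be the standard maximal compact subgroup of $G(\A)$. By reduction theory there is a compact set $\Omega\subset T(\A)$ with $G(\A)=G(F)N(\A)\Omega T^+K$. For $b\in N(\A)\Omega$ and $\kappa\in K^v$ we have
\[
 \varphi(bt\kappa)=(A_t\varphi_t)(bt\kappa)=\int_{N(\mathcal O_v)}\varphi_t(b\,tut^{-1}\kappa)\,du .
\]
The arguments on the right lie in $N(\A)\Omega K$, which is compact modulo $N(F)$. The functions in a basis of $V^{\mathcal I}$ are bounded there. Hence $|\varphi|\ll|t|^{(1-\varepsilon)\rho}$ on $N(\A)\Omega tK$. The volume of this set modulo $N(F)$ is $O(|t|^{-2\rho})$, and $\sum_{t\in T^+}|t|^{-2\varepsilon\rho}$ converges.
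\end{proof}

Let $\overline{\cE}_k$ be the closure of $\cE_k$ in $L^2(G(F)\bs G(\A))$. We use the standard theory of constant terms and the spectral decomposition as in \cite{MW95}. Let $H\colon T(\A)\to\lie a$ be defined by $|t|^\lambda=e^{\langle\lambda,H(t)\rangle}$. The \emph{$\nu_k$-part} of an automorphic form is the part of its constant term along $B$ that transforms under $T(\A)$ by $|t|^{\rho-\nu_k}$ times a polynomial in $H(t)$.

\begin{lem}\label{lem:discrete}
Let $k\in\{1,2\}$. The representation $\overline{\cE}_k$ is a Hilbert direct sum of irreducible representations. Every irreducible subrepresentation $\Pi$ is isomorphic to $\bigotimes_v\theta_{k,v}$, and every non-zero automorphic form in $\Pi$ has a non-zero $\nu_k$-part.
\end{lem}

\begin{proof}
The continuous spectrum is a sum of direct integrals, with respect to Lebesgue measure, of representations induced from unitary twists of discrete data on proper Levi subgroups. In each family, the twists with a prescribed Satake parameter at a place $v$ form a null set. So a square-integrable eigenfunction of $\cH_v$ lies in the discrete spectrum. This proves the first assertion.

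Let $\varphi\ne0$ be an automorphic form in $\Pi$. It is fixed by convolution with some test function. It is therefore a locally uniform limit of elements of $\cE_k$ of a fixed level, and so it lies in $\cE_k$.

Write $I=I_k$ and $\nu=\nu_k$. Let $\varphi'$ be the component of the constant term of $\varphi$ along $P_I$ on which $Z_I(\A)$ has the generalized eigencharacter $|z|^{\rho-\nu}$. By lemmas~\ref{lem:dominant} and~\ref{lem:split}, its $\psi_I$-coefficient is $W_I(\varphi)\ne0$. In particular $\varphi'\ne0$.

Consider a cuspidal component of $\varphi'$, regarded as an automorphic form on $L_I$. At a good place its Satake parameter is a Weyl conjugate $w\nu$ that agrees with $\nu$ on $Z_I$. Thus $w\nu-\nu$ lies in the span of the roots in $I$. This span is orthogonal to $\nu$, and $w\nu$ has the same length as $\nu$. It follows that $w\nu=\nu$.

If the component lived on a Levi subgroup other than $T$, we would obtain a cusp form on $\SL_2(\A)$ with trivial Satake parameter at almost all places. It would come from a cuspidal representation $\tau$ of $\GL_2(\A)$ with $L^S(s,\tau\times\tau^\vee)=\zeta_F^S(s)^4$. This is impossible, since the left-hand side has a simple pole at $s=1$.

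So $\varphi'$ is supported on the Borel subgroup. Each of its exponents is a character of $T(F)\bs T(\A)$ that equals $|t|^{\rho-\nu}$ at almost all places, hence everywhere. Thus the $\nu$-part of $\varphi$ is non-zero.

Taking the coefficient of a monomial of the largest degree that occurs in the $\nu$-parts of $\Pi$, we get a non-zero intertwining map $\Pi\to\bigotimes_vI_v(\nu)$. By theorem~\ref{thm:residual}(i), $\Pi_v\cong\theta_{k,v}$ at every place.
\end{proof}

\begin{lem}\label{lem:line}
Let $k\in\{1,2\}$. The $\nu_k$-parts of the $K$-invariant automorphic forms in $\overline{\cE}_k$ span a space of dimension at most one.
\end{lem}

\begin{proof}
First consider $K$-invariant automorphic forms on $\SL_2(\A)$ that are supported on the Borel subgroup and have constant term $\delta^{1/2}(a+b\log\delta)$, where $\delta$ is the modulus character. These constant terms are Laplace eigenfunctions with a common eigenvalue. Such forms are determined by their constant terms, so they are eigenfunctions too. Apply Green's formula to two of them on a truncated fundamental domain, and let the truncation tend to infinity. This gives the Maass--Selberg relation $a_1b_2-a_2b_1=0$. Hence the polynomials $a+bX$ that occur are all multiples of one polynomial $\ell(X)$.

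Now let $\varphi\in\overline{\cE}_k$ be a $K$-invariant automorphic form, and keep the notation of the previous proof. Its $\nu$-part is $|t|^{\rho-\nu}P(H(t))$ for a polynomial $P$ on $\lie a$. By lemma~\ref{lem:discrete}, $\varphi$ has an infinitesimal character. So $e^{-\nu}P$ is a joint eigenfunction of the Weyl invariant differential operators with constant coefficients on $\lie a$. By \cite{St64}, $P$ is harmonic for the stabilizer of $\nu$, which is generated by the commuting reflections $s_i$, $i\in I$. In other words, $P$ is a polynomial in the $\alpha_i$, $i\in I$, of degree at most one in each.

Fix $i\in I$ and $z\in Z_{\{i\}}(\A)$. Restrict the constant term of $\varphi'$ along $P_{\{i\}}$ to $G_{\{i\}}(\A)z$. The result is a form on $\SL_2(\A)$ of the kind considered above. Hence, as a function of $\alpha_i$ with the other variable fixed, $P$ is a multiple of $\ell(\alpha_i)$. Therefore $P$ is a multiple of $\prod_{i\in I}\ell(\alpha_i)$.
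\end{proof}

\begin{proof}[\bf Proof of theorem \ref{thm:B}]
By lemma~\ref{lem:split} it is enough to show that $\cE_k=\Theta_k$ for $k=1,2$. We have $\Theta_k\subset\cE_k$ by theorem~\ref{thm:residual}.

By lemma~\ref{lem:discrete}, $\overline{\cE}_k$ is a multiple of $\bigotimes_v\theta_{k,v}$. Suppose that it contains two orthogonal copies. By lemma~\ref{lem:line}, some non-zero linear combination of their spherical vectors has zero $\nu_k$-part. This combination generates an irreducible subrepresentation, which contradicts lemma~\ref{lem:discrete}. So $\overline{\cE}_k$ is the closure of $\Theta_k$.

All right derivatives of a function $\varphi\in\cE_k$ lie in $\cE_k$, so they are square-integrable by lemma~\ref{lem:L2}. Hence $\varphi$ is a smooth vector, that is, $\varphi\in\Theta_k$.

Finally, the image of any embedding of $\bigotimes_v\theta_{2,v}$ in the space of automorphic forms consists of small functions, by theorem~\ref{thm:local}(ii). This gives the last assertion of the theorem.
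\end{proof}

\section{Proof of theorems \ref{thm:C} and \ref{thm:D}}

\begin{proof}[\bf Proof of theorem \ref{thm:C}]
By theorem~\ref{thm:local}(ii), every orbit that carries a coefficient of $\Pi$ has dimension less than $54$ if $n=7$, and less than $114$ if $n=8$. In $E_7$ the non-zero orbits in this range are $A_1$ and $2A_1$, of dimensions $34$ and $52$. In $E_8$ they are $A_1$, $2A_1$ and $3A_1$, of dimensions $58$, $92$ and $112$ \cite{CM93}. The orbit $3A_1$ is excluded by theorem~\ref{thm:local}(iii). Hence $\Pi\subset\cS$. The three summands in theorem~\ref{thm:B} are irreducible and pairwise inequivalent, so $\Pi$ is one of them.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{thm:D}]
Section~\ref{sec:B} gives $\cS_1=\Theta_0\oplus\Theta_1$. Minimal functions lie in $\cS_1$, and the functions in $\Theta_0\oplus\Theta_1$ are minimal. This proves (i).

For (ii), $\Pi$ is a subquotient of $\cS_1$ or of $\cS/\cS_1$. In the first case its parameter is $\rho$ or $\nu_1=s_5s_6(\rho-3\omega_6)$, and the claim follows.

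In the second case let $J=\{1,6\}$. By corollary~\ref{cor:injective}, $\Pi$ is a subquotient of the representation generated by $W_J(\varphi)$ for some small automorphic form $\varphi$. The left action of $Z_J(\A)$ on this representation commutes with the right action and factors through a finite-dimensional commutative algebra. Passing to a graded piece of the socle filtration and applying a suitable element of this algebra, we find that $\Pi$ is a subquotient of a space of functions with two properties. They transform by one character of $Z_J(F)\bs Z_J(\A)$, and they are linear combinations of left $Z_J(\A)$-translates of $W_J$-coefficients of small functions. By the second property, their $K_v$-fixed vectors satisfy \eqref{eq:recursion} for almost all $v$.

By lemma~\ref{lem:SL2} the character is trivial along $\av2$ and $\av4$. Let $\chi_1$ and $\chi_6$ be the idele class characters that it defines along $y_1$ and $y_6$. Then $\chi_1\chi_6=|\cdot|^4$ by \eqref{eq:sum}. At an unramified place write $\chi_{1,v}=|\cdot|^{1-x}$. Lemma~\ref{lem:unique} shows that $\Pi_v$ has the parameter with coordinates
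\[
 (\lambda_1,\dots,\lambda_6)=(x,1,1,1,1,-2-x).
\]
Applying $s_4s_5s_6$, then $s_2s_3$, and then $s_6s_5s_4$, we obtain in turn
\[
 (x,1-x,1-x,x,1,1),\qquad(1,x-1,x-1,2-x,1,1),\qquad(1,1,1,1,1,x-4).
\]
For the last weight, $|t|^{\rho-\lambda}=\chi_v(\omega_6(t))$ with $\chi=\chi_1|\cdot|^4$. This proves (ii), with unnormalized induction.
\end{proof}

\section{Applications}\label{sec:app}

We now take $F=\QQ$ and $n\in\{7,8\}$, and translate the results to the real group. Let $I$ be a two-sided ideal of $U(\lie g_\CC)$ whose associated variety lies in the closure of $2A_1$.

\begin{cor}\label{cor:real}
Let $\Gamma\subset G(\QQ)$ be a congruence subgroup and let $\varphi\in C^\infty(\Gamma\bs G(\RR))$ satisfy $I\varphi=0$.
\begin{enumerate}
\item[(i)] $\varphi$ is the restriction to $G(\RR)$ of an element of $\Theta_0\oplus\Theta_1\oplus\Theta_2$. In particular it is square-integrable.
\item[(ii)] If $\Gamma=G(\ZZ)$ and $\varphi$ is right $K_\infty$-invariant, then $\varphi$ is a linear combination of the three spherical vectors of $\Theta_0$, $\Theta_1$ and $\Theta_2$.
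\end{enumerate}
\end{cor}

\begin{proof}
By strong approximation, $\varphi$ extends to a smooth function on $G(\QQ)\bs G(\A)$ that is right invariant under the closure of $\Gamma$ in the finite adelic group. The extension is annihilated by $I$, so it is small by theorem~\ref{thm:local}(i). Now apply theorem~\ref{thm:B}. In case (ii) the extension is $K$-invariant, and each $\Theta_k$ has a single line of $K$-invariant vectors.
\end{proof}

By \cite{GMV15}, the two non-constant functions in (ii) may be taken to be the Eisenstein series with parameter $2s\omega_1-\rho$ at $s=3/2$ and $s=5/2$. These are the series proposed for the $R^4$ and $\partial^4R^4$ couplings. The three functions have distinct Laplace eigenvalues. So once its eigenvalue is prescribed, each coupling is determined up to a scalar, with no condition at the cusp.

\begin{examp}
Let $\varphi$ be any smooth function on $G(\ZZ)\bs G(\RR)$ with $I\varphi=0$. For positive integers $a$ and $b$, let $W_{a,b}$ be its Fourier coefficient on $N(\ZZ)\bs N(\RR)$ with frequency $a$ along $\alpha_1$, frequency $b$ along $\alpha_n$, and frequency zero along the other simple roots. Put $t=\av3(a)^{-1}\av{n-1}(b)^{-1}\in T(\QQ)$. Then $\alpha_1(t)=a$, $\alpha_n(t)=b$ and $\omega_1(t)=\omega_n(t)=1$. Conjugating the character by $t$ and applying theorem~\ref{thm:A} at every prime gives
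\[
 W_{a,b}(g)=\Bigl(\sum_{d\mid a}d^2\Bigr)\Bigl(\sum_{d\mid b}d^{\,n-6}\Bigr)\,W_{1,1}(tg)\qquad(g\in G(\RR)).
\]
These divisor sums are thus forced by the differential equations and by invariance under $G(\ZZ)$.
\end{examp}

\end{document}
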